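\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\def\co{\colon\thinspace}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Example}[thm]{Example}
\newenvironment{ex}{\begin{Example}\rm}{\end{Example}}
\newtheorem{remark}[thm]{Remark}
\newenvironment{rmk}{\begin{remark}\rm}{\end{remark}}
\numberwithin{equation}{section}

\newcommand{\lp}{\langle}
\newcommand{\rp}{\rangle}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{\bf Positive Ricci curvature on bundles:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Belegradek and Wei: a vector
bundle over an iterated bundle of compact manifolds of nonnegative Ricci
curvature, with isometric structure groups, carries a complete metric of
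positive Ricci curvature after multiplication by $\mathbb R^p$ with $p$
large. The metric is obtained by shrinking the bundle over a paraboloid.
The resulting bound on $p$ depends only on the dimensions of the fibers.
\end{abstract}

\section{Introduction}

A vector bundle over a torus carries a complete metric of nonnegative
sectional curvature only if it becomes trivial in a finite
cover~\cite{OW}. Ricci curvature is far less restrictive. By work of
J.~Nash and L.~B\'erard-Bergery~\cite{Nash,BB1}, there is a complete
metric with $\Ric>0$ on every vector bundle of rank at least two over a
compact manifold with $\Ric>0$. Extending an example of
P.~Nabonnand~\cite{Nab}, B\'erard-Bergery~\cite{BB2} found such metrics
on $B\times\mathbb R^p$ for compact $B$ with $\Ric\ge 0$ and large $p$,
and G.~Wei~\cite{Wei} did the same for nilmanifolds $B$.
I.~Belegradek and Wei treated certain nontrivial bundles over
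nilmanifolds in~\cite{BW1}, and then proved the general theorem that
is the subject of this note.

Write $B\in\mathcal B$ if there is a finite sequence of smooth fiber
bundles $B\to\dots\to E_1\to E_0$ such that $E_0$ and all the fibers are
compact Riemannian manifolds with $\Ric\ge 0$, and each structure group
acts on its fiber by isometries. The case $B=E_0$ is allowed.
We denote the total space of a vector bundle $\xi$ by $E(\xi)$.

\begin{thm}[Belegradek--Wei {\cite[Theorem 1.1]{BW2}}]\label{thm: main}
If $\xi$ is a vector bundle over a manifold $B\in\mathcal B$, then for
every large enough $p$ there is a complete Riemannian metric with
$\Ric>0$ on $E(\xi)\times\mathbb R^p$.
\end{thm}

In~\cite{BW2} the lower bound on $p$ depends on the bundle. Our proof
yields a uniform bound with no extra work.

\begin{cor}\label{cor: uniform}
Let $\xi$ be a vector bundle of rank $m$ over $B\in\mathcal B$.\\
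{\rm(1)} The lower bound on $p$ in Theorem~\ref{thm: main} can be chosen
to depend only on $B$ and $m$. If $B$ has $\Ric\ge 0$, then any
$p\ge 24m+4$ will do.\\
{\rm(2)} If $m$ exceeds a constant depending only on $B$, then $E(\xi)$
itself has a complete metric with $\Ric>0$. If $B$ has $\Ric\ge 0$, then
any $m\ge 25\dim B+4$ will do.
\end{cor}

Part (2) answers, in all large ranks, the question of~\cite{BW1} whether
most vector bundles over a compact manifold with $\Ric\ge 0$ carry
$\Ric>0$. We have not seen these uniform bounds stated before.

We keep the two-step strategy of~\cite{Wei,BW2}. First the successive
fibers are shrunk by increasing powers of a parameter $t$, which makes
the Ricci curvature almost nonnegative; the idea of shrinking fibers goes
back to~\cite{Nash,BB1}. Then $t$ is made to decay along $\mathbb R^p$.
The proof in~\cite{BW2} carries this out by means of adapted local
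frames, classes of metrics with a ``good local basis'', and an induction
that keeps track of sectional curvatures and $A$-tensors. Three
observations make all of this unnecessary.

\begin{itemize}
\item The error made in adding a fiber only has to be bounded by some
power of $1/t$. On a compact set this can be read off in fixed
coordinates, and a cylindrical end on the fibers of $\xi$ reduces the
estimate to a compact set.
\item A geodesic that starts tangent to one level of the iterated bundle
stays tangent to it. This alone forces the mixed Ricci terms to vanish.
It replaces the frame computation of~\cite[Section 6]{BW2}, in which
the formula for these terms later needed a
correction~\cite[Appendix C]{Bel}.
\item If $\mathbb R^p$ is realized as a paraboloid and $1/t$ as an affine
function of the height, then the required inequalities follow from the
principal curvatures, and smoothness is automatic. The paraboloid has the
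same asymptotic shape as the metric on $\mathbb R^p$ used in~\cite{Wei}.
\end{itemize}

No result of~\cite{BW2} is used. Apart from basic Riemannian geometry
we need two textbook facts on submersions, which are stated in
Section~\ref{sec: scaling}. The two steps of the construction occupy
Section~\ref{sec: shrink} and
Sections~\ref{sec: warp}--\ref{sec: paraboloid}, respectively.

\section{Scaling the fibers}\label{sec: scaling}

Let $\pi\co E\to B$ be a smooth bundle whose structure group is a compact
Lie group acting by isometries on the fiber $F$. (Recall that the
isometry group of a compact manifold is a compact Lie group.)
A connection on the principal bundle splits $TE$ into horizontal and
vertical subbundles $\mathcal H$ and $\mathcal V$. Extend the metric and
the Ricci tensor of the fibers by zero on $\mathcal H$, to get symmetric
tensors $\gamma$ and $\Ric_F$ on $E$. For a metric $b$ on $B$ and
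$s\in(0,1]$ set
\[
g(b,s)=\pi^*b+s^2\gamma,\qquad
D(b,s)=\Ric_{g(b,s)}-\pi^*\Ric_b-\Ric_F .
\]
The two facts we need are the following.
\begin{itemize}
\item[(a)] The map $\pi\co (E,g(b,s))\to(B,b)$ is a Riemannian submersion
with totally geodesic fibers~\cite[9.59]{Bes}. Hence geodesics of the
fibers, and horizontal lifts of geodesics of $b$, are geodesics of
$g(b,s)$.
\item[(b)] On $\mathcal H\times\mathcal H$, $\mathcal H\times\mathcal V$
and $\mathcal V\times\mathcal V$, the tensor $D(b,s)$ is equal to
$D(b,1)$ multiplied by $s^2$, $s^2$ and $s^4$, respectively. This is
contained in the formulas for the canonical variation~\cite[9.70]{Bes},
whose parameter is our $s^2$.
\end{itemize}
Since vertical lengths are multiplied by $s$, in orthonormal frames the
factors in (b) become $s^2$, $s$ and $s^2$. Thus the pointwise norms satisfy
\begin{equation}\label{eq: scale}
|D(b,s)|_{g(b,s)}\le s\,|D(b,1)|_{g(b,1)}.
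\end{equation}

\begin{ex}\label{ex: vb}
Let $E=E(\xi)$, where $B$ is compact and $\xi$ has structure group
$O(m)$. Give $F=\mathbb R^m$ the $O(m)$-invariant metric
$dr^2+\varphi(r)^2g_{S^{m-1}}$, where $\varphi$ is smooth and concave,
equals $r$ near $0$, and is constant for $r\ge 1$. This is the familiar
capped cylinder (a line if $m=1$, a point if $m=0$), and it has
$\Ric\ge0$. Outside the open unit disk bundle, $g(b,s)$ is the Riemannian
product of the sphere bundle and a half-line. So $g(b,s)$ is complete,
and $|D(b,1)|_{g(b,1)}$ takes all its values on the closed unit disk
bundle, which is compact.
\end{ex}

\section{Shrinking an iterated bundle}\label{sec: shrink}

From now on $B$ and $\xi$ are as in Theorem~\ref{thm: main}, so that we
have bundles
\[
E=E(\xi)=E_k\to E_{k-1}=B\to\dots\to E_0 .
\]
Let $F_j$ be the fiber of $E_j\to E_{j-1}$, with $F_0=E_0$ and with $F_k$
as in Example~\ref{ex: vb}. Every $F_j$ has $\Ric\ge0$. Fix a connection
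for each bundle. Let $\gamma_0$ be the metric of $E_0$, and for $j\ge1$
let $\gamma_j$ be the tensor $\gamma$ of $E_j\to E_{j-1}$. We use the same
symbols for the pullbacks of these tensors.

The connections give splittings $TE_j=V_0\oplus\dots\oplus V_j$. Here
$V_j$ is the vertical bundle (all of $TE_0$ if $j=0$), and for $i<j$ the
summand $V_i$ is the horizontal lift of $V_i\subset TE_{j-1}$. The tensor
$\gamma_i$ is positive definite on $V_i$, and its kernel is the sum of
the other summands. Choose any $a_0>0$, put $a_j=6a_{j-1}+2$, and
define complete metrics on $E_j$ by
\[
g_{j,t}=\sum_{i=0}^j t^{2a_i}\gamma_i,\qquad t\in(0,1].
\]

\begin{lem}\label{lem: shrink}
For each $j$ the following holds.\\
{\rm(1)} A geodesic of $g_{j,t}$ that is tangent to some $V_i$ at one
point is tangent to $V_i$ everywhere.\\
{\rm(2)} $\Ric_{g_{j,t}}\ge -Ct^2g_{j,t}$ for a constant $C$ independent
of $t$.
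\end{lem}

\begin{proof}
Both claims are clear for $j=0$. Let $j\ge 1$, and write $b_t=g_{j-1,t}$
and $a=a_{j-1}$, so that $g_{j,t}=g(b_t,t^{a_j})$ in the notation of
Section~\ref{sec: scaling}. By (a), a geodesic as in (1) lies in a fiber
if $i=j$, and is the horizontal lift of a geodesic of $b_t$ if $i<j$.
So (1) follows by induction.

To prove (2), we claim that for some $C'$ independent of $t$
\begin{equation}\label{eq: crude}
|D(b_t,1)|_{g(b_t,1)}\le C't^{-6a}.
\end{equation}
It suffices to check this on a fixed compact set, because $E_j$ is compact
for $j<k$ and Example~\ref{ex: vb} applies for $j=k$. So we may work in
finitely many fixed, relatively compact charts. The coefficients of
$h=g(b_t,1)=\sum_{i<j}t^{2a_i}\gamma_i+\gamma_j$ are bounded in $C^2$
uniformly in $t$. Since $h\ge t^{2a}g(b_1,1)$, the coefficients of
$h^{-1}$ are $O(t^{-2a})$. Each coefficient of $\Ric_h$ is a sum of terms
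of the forms $h^{-1}\partial^2h$ and $h^{-1}h^{-1}\partial h\,\partial h$,
and hence is $O(t^{-4a})$. The same argument applies to $\Ric_{b_t}$,
while $\Ric_{F_j}$ does not depend on $t$. Thus $D(b_t,1)$ has
coefficients $O(t^{-4a})$. Taking the norm with respect to $h$ costs a
further factor $O(t^{-2a})$, which gives (\ref{eq: crude}).

By (\ref{eq: scale}) and (\ref{eq: crude}), the $g_{j,t}$-norm of
$D(b_t,t^{a_j})$ is at most $C't^{a_j-6a}=C't^2$. Using
$\Ric_{F_j}\ge0$ and the inductive bound $\Ric_{b_t}\ge -Ct^2b_t$, we get
\[
\Ric_{g_{j,t}}=\pi^*\Ric_{b_t}+\Ric_{F_j}+D(b_t,t^{a_j})
\ge-(C+C')\,t^2g_{j,t}.\qedhere
\]
\end{proof}

\section{Letting the scale vary}\label{sec: warp}

Write $g_t=g_{k,t}$. Let $S$ be the endomorphism of $TE$ that equals
$a_i$ on $V_i$. It is self-adjoint for every $g_t$, and
$t\,\partial_tg_t=2g_t(S\,\cdot\,,\cdot)$. Set
\[
\alpha=\tr S=\sum_i a_i\dim F_i,\qquad
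\beta=\tr S^2=\sum_i a_i^2\dim F_i .
\]
Given a Riemannian manifold $(M,g_M)$ and a smooth function
$t=e^u\co M\to(0,1]$, we give $M\times E$ the metric
$g=\lp\cdot,\cdot\rp$ whose value at $(x,y)$ is $g_M+g_{t(x)}$.
Its Ricci tensor is given by the same formulas as for an ordinary
multiply warped product, although the $V_i$ need not be integrable.

\begin{lem}\label{lem: warp}
For $v$ tangent to $M$ and $X$ tangent to $E$,
\begin{align*}
\Ric_g(v,v)&=\Ric_M(v,v)-\alpha\Hess u(v,v)-\beta\,v(u)^2,\\
\Ric_g(X,X)&=\Ric_{g_t}(X,X)-(\Delta u+\alpha|\nabla u|^2)\lp SX,X\rp,\\
\Ric_g(X,v)&=0,
\end{align*}
where $\nabla u$, $\Hess u$ and $\Delta u=\tr\Hess u$ are computed on $M$.
\end{lem}

\begin{proof}
Let $v,w$ be vector fields on $M$, and $X,Y$ vector fields on $E$.
By Koszul's formula the slices $M\times\{y\}$ are totally geodesic, and
$\nabla_vX=\nabla_Xv=v(u)SX$. Therefore
\begin{equation}\label{eq: R}
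R(X,v)w=\nabla_X\nabla_vw-\nabla_v\nabla_Xw
=-\Hess u(v,w)\,SX-v(u)w(u)\,S^2X .
\end{equation}
Taking the trace in $X$ and adding $\Ric_M$ gives the first formula.

The slices $\{x\}\times E$ have second fundamental form
$-\lp SX,Y\rp\nabla u$. By the Gauss equation, the directions tangent to
$E$ contribute
\[
\Ric_{g_t}(X,X)-|\nabla u|^2\bigl(\alpha\lp SX,X\rp-|SX|^2\bigr)
\]
to $\Ric_g(X,X)$. By (\ref{eq: R}), the directions tangent to $M$
contribute $-\Delta u\,\lp SX,X\rp-|\nabla u|^2|SX|^2$. The sum is the
second formula.

By (\ref{eq: R}) again, the directions tangent to $M$ contribute nothing
to $\Ric_g(X,v)$. Let $\nabla^t$ be the Levi-Civita connection of $g_t$.
From $\nabla_Xv=v(u)SX$ we see that the component of $R(Y,X)v$ tangent to
$E$ is $v(u)\bigl((\nabla^t_YS)X-(\nabla^t_XS)Y\bigr)$. Take the trace in
$Y$, using an orthonormal basis $\{e_l\}$ of eigenvectors of $S$. Since
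$S$ is self-adjoint and has constant trace,
\[
\Ric_g(X,v)=v(u)\sum_l\lp X,(\nabla^t_{e_l}S)e_l\rp .
\]
By Lemma~\ref{lem: shrink}(1), the $g_t$-geodesic $c$ with
$\dot c(0)=e_l\in V_i$ satisfies $S\dot c=a_i\dot c$. Differentiating
along $c$ gives $(\nabla^t_{e_l}S)e_l=0$, so every summand vanishes.
\end{proof}

\section{Warping over a paraboloid}\label{sec: paraboloid}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
Let $p$ be any integer with
\begin{equation}\label{eq: p}
p>3+4\alpha+4\beta .
\end{equation}
Let $M\subset\mathbb R^p\times\mathbb R$ be the paraboloid $z=|x|^2/2$,
which is complete and diffeomorphic to $\mathbb R^p$, and put
$\rho=1+|x|^2=1+2z$. The upward unit normal of $M$ is
$\rho^{-1/2}(-x,1)$. The principal curvatures are $\rho^{-1/2}$, taken
$p-1$ times, and $\rho^{-3/2}$. Hence all sectional curvatures are at
least $\rho^{-2}$, and the Hessian of the height $z$ is $\rho^{-1/2}$
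times the second fundamental form. Since also $|\nabla z|\le1$, we have
\[
\Ric_M\ge\frac{p-1}{\rho^2}\,g_M,\qquad \Hess\rho\ge0,\qquad
\Delta\rho\ge\frac{2(p-1)}{\rho},\qquad |\nabla\rho|\le2 .
\]
Take $t=e^u=\varepsilon/\rho$ with $\varepsilon\in(0,1]$. Then
$\Hess u=du^2-\rho^{-1}\Hess\rho$, so that
\[
|\nabla u|^2\le\frac4{\rho^2},\qquad \Hess u\le\frac4{\rho^2}\,g_M,\qquad
-\Delta u\ge\frac{2p-6}{\rho^2}.
\]
By (\ref{eq: p}) the numbers $p-1-4\alpha-4\beta$ and $2p-6-4\alpha$ are
positive. Also $\lp SX,X\rp\ge a_0|X|^2$. Now Lemma~\ref{lem: warp} and
Lemma~\ref{lem: shrink}(2) give $\Ric_g(X,v)=0$ and
\begin{align*}
\rho^2\Ric_g(v,v)&\ge(p-1-4\alpha-4\beta)\,|v|^2,\\
\rho^2\Ric_g(X,X)&\ge\bigl(a_0(2p-6-4\alpha)-C\varepsilon^2\bigr)\,|X|^2 .
\end{align*}
Thus $\Ric_g>0$ on $M\times E$ when $\varepsilon$ is small.

Finally, a curve of finite length in $M\times E$ projects into a compact
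subset of $M$. Over this subset $t\ge t_0$ for some $t_0>0$, so $g$
dominates the complete product metric $g_M+g_{t_0}$. Hence the curve
stays in a compact set, and $g$ is complete.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor: uniform}]
The condition (\ref{eq: p}) involves only $a_0$ and the dimensions of
the $F_i$, which proves the first claim of (1). If $B$ has $\Ric\ge0$, take
$k=1$. As $a_0\to0$ we have $a_1\to2$ and $\alpha+\beta\to6m$. So for
small $a_0$ every $p\ge24m+4$ satisfies (\ref{eq: p}).

For (2), let $d=\dim B$. A bundle of rank greater than $d$ has a nowhere
vanishing section. Hence if $m\ge d$, then
$E(\xi)\cong E(\eta)\times\mathbb R^{m-d}$ for some bundle $\eta$ of rank
$d$, and we apply (1) to $\eta$.
\end{proof}

\begin{rmk}
We have not tried to optimize the constants. Some lower bound on the
rank is needed in Corollary~\ref{cor: uniform}(2), since by a result of
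M.~Anderson~\cite{And} there is no complete metric with $\Ric>0$ on a
vector bundle of rank at most two over a torus. Belegradek and Wei also
extend Theorem~\ref{thm: main} to certain bases outside
$\mathcal B$~\cite[Sections 9--10]{BW2}; we do not treat those here.
\end{rmk}

\end{document}
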